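\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Beauville quotients of GGS-groups of arbitrary degree]{Beauville quotients of Grigorchuk-Gupta-Sidki groups of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Beauville groups; Beauville surfaces; automorphisms of trees; GGS-groups.}

\begin{abstract}
Let $G$ be a spherically transitive Grigorchuk-Gupta-Sidki group on the $m$-adic tree, where $m\geq 2$ is arbitrary. We decide, in terms of the defining vector, whether some quotient $G/\st_G(n)$ is a Beauville group. If $m$ is not a prime power, all quotients with $n\geq 8$ are Beauville groups. If $m$ is a power of an odd prime $p$, we settle every level $n$; for $n\geq 4$ the condition is that $p$ divide the sum of the defining vector. If $m$ is a power of $2$, there are two further obstructions, and in their absence a vector of even sum gives a Beauville group for every even $n\geq 8$. An example shows that all odd levels may fail.
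\end{abstract}

\maketitle

\section{Introduction}

The groups of Grigorchuk \cite{gri} and of Gupta and Sidki \cite{GS} showed that a short recursive rule on a rooted tree can define an infinite, finitely generated periodic group. The Grigorchuk-Gupta-Sidki groups, or GGS-groups, arise by varying this rule. For an integer $m\geq 2$ and a vector $\mathbf e=(e_1,\dots,e_{m-1})$ over $\Z/m\Z$, the GGS-group $G=\langle a,b\rangle$ acts on the $m$-adic tree. The generator $a$ permutes the $m$ main subtrees cyclically, and $b$ acts on them as $a^{e_1},\dots,a^{e_{m-1}}$ and $b$. \emph{Throughout the paper we assume that $\gcd(e_1,\dots,e_{m-1},m)=1$.} This says that $G$ is transitive on every level of the tree, and for prime $m$ it only excludes the zero vector. We are interested in the finite groups $G_n=G/\st_G(n)$, where $\st_G(n)$ is the pointwise stabilizer of the $n$th level.

For elements $x,y$ of a finite group, let $\Sigma(x,y)$ be the union of all conjugates of $\langle x\rangle$, $\langle y\rangle$ and $\langle xy\rangle$. Two generating pairs with $\Sigma(x_1,y_1)\cap\Sigma(x_2,y_2)=1$ form a \emph{Beauville structure}, and a non-trivial group possessing one is a \emph{Beauville group}. Such a group acts freely on a product of two curves, and the quotient is a rigid surface of general type, called a Beauville surface.

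G\"ul and Uria-Albizuri \cite{GU} connected the two subjects. For $m=p$ an odd prime, they proved that if $G$ is periodic then $G_n$ is a Beauville group for $n\geq 3$, and also for $n=2$ when $p\geq 5$, whereas if $G$ is not periodic then no $G_n$ is. Di Domenico, G\"ul and Thillaisundaram \cite{DGT} treated infinite periodic GGS-groups of degree $p^k$, with $p$ any prime and $k\geq 2$. They showed that $G_n$ is a Beauville group from some level on, which depends on $G$. They also observed that some non-periodic groups of these degrees have Beauville quotients, so that periodicity is no longer the right criterion. For related groups on trees of growing odd $p$-power degrees, Skipper and Thillaisundaram \cite{ST} settled the cases in which the sum of $\mathbf e$ is zero or is prime to $p$. We know of no earlier result for degrees that are not prime powers.

Here we find the criterion for every $m$. Put $e_0=0$ and $\sigma=\sum_x e_x$. When $m$ is a power of $2$, put
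\[
P=\sum_{x\text{ even}}e_x,\qquad Q=\sum_{x\text{ odd}}e_x,
\]
and let $\nu$ be the multiplicity of $1$ as a root of $\sum_{x=1}^{m-1}e_xT^x$ modulo $2$. We call $G$ \emph{exceptional} if $m$ is a power of a prime $p$ and one of the following holds:
\begin{enumerate}
\item[(E1)] $p$ does not divide $\sigma$;
\item[(E2)] $4\mid m$, $\sigma\equiv 2\pmod 4$ and $P$ is odd;
\item[(E3)] $4\mid m$, $\sigma\equiv P\equiv 2\pmod 4$, $\nu$ is even and $\nu\geq 4$.
\end{enumerate}
For instance, $(1,1,0)$ satisfies (E2) and $(1,2,0,0,3,0,0)$ satisfies (E3). We prove the following two theorems.

\begin{thmA}
Let $G$ be a non-exceptional GGS-group over the $m$-adic tree. Then $G/\st_G(n)$ is a Beauville group in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $m$ is a power of an odd prime and $n\geq 4$;
\item $m$ is a power of $2$ and $n\geq 8$ is even;
\item $m$ is not a prime power and $n\geq 8$.
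\end{enumerate}
\end{thmA}

\begin{thmB}
If $G$ is an exceptional GGS-group, then none of the quotients $G/\st_G(n)$, $n\geq 1$, admits a Beauville structure.
\end{thmB}

Thus either no $G_n$ is a Beauville group or infinitely many are, and the first alternative occurs only in prime power degree. For odd prime powers, Theorem~\ref{odd} also decides the levels $2$ and $3$, and shows that the bound $4$ is best possible. The parity condition in (ii) is usually unnecessary, in particular for periodic groups (Remark~\ref{parity}), but it cannot be removed.

\begin{thmC}
Let $m=64$, and let $e_x=1$ for $x\equiv 4\pmod 8$, $e_2=e_8=2$, and $e_x=0$ otherwise. Then $G/\st_G(n)$ is a Beauville group for every even $n\geq 8$ and for no odd $n$.
\end{thmC}

We do not know whether the bound $8$ is optimal. We also do not treat intransitive GGS-groups; the infinite periodic ones of prime power degree are covered by \cite{DGT}.

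\vspace{10pt}

\noindent
\textit{Notation.\/}
Groups act on the right, and commutators are left-normed, with $[x,y]=x^{-1}y^{-1}xy$. An element of $G$ and its image in $G_n$ are denoted by the same letter. We write $X=\Z/m\Z$, and $o(i)$ is the additive order of $i\in X$. A \emph{translate} of a set of vertices is its image under an element of $G$.

\section{Definitions and Preliminaries}

The vertices of the tree are the words over $X$. The \emph{section} $g|_v$ of an automorphism $g$ at $v$ is defined by $(vw)^g=v^gw^{g|_v}$, so that $(gh)|_v=g|_v\,h|_{v^g}$. We write $v*c$ for the automorphism that acts as $c$ below $v$ and trivially elsewhere. The generators of $G$ are given by $(xw)^a=(x+1)w$ and
\[
b\in\st(1),\qquad b|_0=b,\qquad b|_x=a^{e_x}\quad(x\neq 0).
\]
The elements $b_v=b^{a^v}$, $v\in X$, generate $\st_G(1)$, and $b_v|_x=b|_{x-v}$. Since the $e_x$ generate $X$, the element $b$ has order $m$ in $G$ and in $G_2$, and $g\mapsto g|_v$ maps the stabilizer of any vertex $v$ onto $G$. Every prime divisor of $|G_n|$ divides $m$. For a subset $Y$ of a level, $Y+\mu$ is obtained by adding $\mu$ to all last letters. This operation commutes with the action of $G$.

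The exponent sums of $a$ and $b$ define homomorphisms $\alpha,\beta\colon G\to X$, and $G'=\ker\alpha\cap\ker\beta$. This goes back to Rozhkov \cite{roz}. To see that $\beta$ is well defined, write a relator as a product of $L$ powers of the $b_v$, with consecutive indices distinct. If $L\geq 2$, its first-level sections are relators with at most $\lceil L/2\rceil<L$ powers of $b$, and induction applies.

Let $R=X[T]/(T^m-1)$ and $e(T)=\sum_xe_xT^x$. For $g\in G$ put $F_g=\sum_x\beta(g|_x)T^x$. Checking on the $b_v$ gives
\begin{equation}\label{labels}
\sum_x\alpha(g|_x)T^x=e(T)F_g,\qquad \beta(g)=F_g(1).
\end{equation}
On $\st_G(1)$ the map $w\mapsto F_w$ is a homomorphism onto $R$, and $F_{[w,g]}=(T^{\alpha(g)}-1)F_w$. Its kernel is $\st_G(1)'$, which lies in $\gamma_3(G)$ because $\st_G(1)=\langle b\rangle G'$. Hence $w\in\gamma_3(G)$ whenever $F_w\in(T-1)^2R$.

Our main tool is familiar from proofs of periodicity. If the $\langle g\rangle$-orbit of $v$ has length $\ell$, the \emph{return} of $g$ at $v$ is $\rho_v(g)=g^\ell|_v$. Returns at vertices of one orbit are conjugate. For $x\in X$ we have $\rho_{vx}(g)=\rho_x(\rho_v(g))$, and the orbit of $vx$ has length $\ell\cdot o(\alpha(\rho_v(g)))$. Also $\rho_v((v*c)g)=c\rho_v(g)$, while the returns on the other orbits of that level are those of $g$.

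If $\alpha(g)=i$, the first-level orbits of $g$ are the cosets of $iX$. By \emph{the returns of $g$} we mean the $\rho_x(g)$, one for each coset. Put $S_x(i)=\sum_{y\in x+iX}e_y$. By \eqref{labels},
\begin{equation}\label{ret}
\beta(\rho_x(g))=\sum_{y\in x+iX}\beta(g|_y),\qquad
\alpha(\rho_x(g))=\sum_{y\in X/iX}S_{x-y}(i)\,\beta(\rho_y(g)).
\end{equation}
In particular, the values of $\alpha$ on the returns of $g$ add up to $\sigma\beta(g)$. We also have
\begin{equation}\label{simple}
\rho_0(a^ib^j)=a^{jS_0(i)}b^j,\qquad \rho_x(a^ib^j)=a^{jS_x(i)}\quad(x\notin iX).
\end{equation}
Define $i_0=1$ and $i_{r+1}=S_0(i_r)$, so that $i_1=\sigma$. Then
\[
t_r=a^{i_r}b
\]
is the return of $ab$ at $0^r$. The $\langle ab\rangle$-orbit of $0^r$ is denoted by $Y_r$.

\begin{lem}\label{centralizer}
If $n\geq 3$ and $b^j\neq 1$, then $C_{G_n}(b^j)\leq\st_{G_n}(1)$.
\end{lem}

\begin{proof}
Otherwise $b^j|_0$ is conjugate in $G_{n-1}$ to $b^j|_x$ for some $x\neq 0$. But the former is a non-trivial element of $\st_{G_{n-1}}(1)$, and the latter is a power of $a$.
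\end{proof}

In the rest of this section $m=p^k$ is a prime power. For $n\geq 2$ the $p$-group $G_n$ is non-abelian, so $(\alpha,\beta)$ identifies $G_n/\Phi(G_n)$ with $\F_p^2$. Let
\[
U=\{g\in G\mid \alpha(g)\text{ and }\beta(g)\text{ are prime to }p\}.
\]
For $1\neq g\in G_n$, the \emph{socle} $\soc(g)$ is the subgroup of order $p$ of $\langle g\rangle$. On level $n$ it moves exactly the vertices in the longest $\langle g\rangle$-orbits. Let $\supp_r(g)$ be the set of their ancestors on level $r$. If $\soc(g)\leq\st(r)$, then the section of $\soc(g)$ at a vertex $v$ of level $r$ is $\soc(\rho_v(g))\leq G_{n-r}$ for $v\in\supp_r(g)$, and is trivial otherwise. We write $Z_n$ for the group generated by the automorphism of the first $n$ levels that adds $m/p$ to the $n$th letter. It centralizes $G_n$.

\begin{lem}\label{obstruction}
If $n\geq 2$ and all elements of $U$ have conjugate socles in $G_n$, then $G_n$ is not a Beauville group.
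\end{lem}

\begin{proof}
If $x,y$ generate $G_n$, then $x$, $y$ and $xy$ lie in three different maximal subgroups, so one of them comes from $U$.
\end{proof}

\begin{lem}\label{support}
Let $g=a^ib^j$. If $\soc(g)\leq\st(r+1)$ in $G_n$, then $\supp_r(g)$ is the $\langle g\rangle$-orbit of $0^r$. If $p\nmid j$, the order of $g$ in $G_n$ depends only on $iX$ and $n$.
\end{lem}

\begin{proof}
By \eqref{simple}, the return at a vertex of level $r$ outside that orbit is conjugate to a power of $a$. The orbits below such a vertex do not grow after level $r+1$, so $\soc(g)$ fixes them pointwise. The second claim follows from \eqref{simple} by induction on $n$.
\end{proof}

Now let $m=2^k\geq 4$. Define $\val(i)\in\{0,\dots,k\}$ by $iX=2^{\val(i)}X$. The \emph{valuation} of $g\in G$ is $\val(\alpha(g))$, and its \emph{type} is the pair formed by its valuation and the parity of $\beta(g)$. Given $g$ and a path from the root to level $n$, let $s_0,\dots,s_{n-1}$ be the valuations of the returns of $g$ at the first $n$ vertices of the path. We call $\sum s_r$ the \emph{cost} of the path. The orbit of the endpoint has length $2^{kn-\sum s_r}$, so the longest orbits correspond to the cheapest paths. We also put
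\[
\kappa(g)=\sum_{x\text{ odd}}\beta(g|_x)\bmod 2.
\]
On the subgroup where $\alpha$ is even, $\kappa$ is a homomorphism, and $\kappa(g^h)=\kappa(g)+\alpha(h)\beta(g)$ for every $h\in G$. A bar denotes reduction to $\F_2[T]/(T+1)^m$. The \emph{multiplicity} of a non-zero element of this ring is the exponent of the largest power of $T+1$ dividing it.

We need the following results of Di Domenico, Fern\'andez-Alcober and Gavioli.

\begin{pro}[{\cite[Theorem 1 and Section 2]{DFG}}]\label{branch}
Let $m=2^k$ and $I=\{x\in X\mid e_x\text{ is odd}\}$, and let $v$ be any vertex.
\begin{enumerate}[\upshape(i)]
\item If $I\cup\{0\}$ is not a subgroup of $X$, then $v*c\in\gamma_3(G)$ for all $c\in\gamma_3(G)$.
\item If $I\neq -I$, then $v*c\in G'$ for all $c\in G'$.
\end{enumerate}
\end{pro}

Part (i) applies whenever $\sigma$ is even, since $|I|$ is then even and positive. Note also that $[b,a,a]\notin\st_G(3)$, because $F_{[b,a,a]}=(T-1)^2$ has an odd coefficient.

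The next lemma is a coset form of the classical counting argument for Jordan's theorem on fixed-point-free permutations.

\begin{lem}\label{count}
Let $m=2^k\geq 4$, and suppose that $Y_d$ is not the whole of level $d$. If every $u\in U$ preserves at least one translate of $Y_d$, or if every $u\in U$ preserves at most two, then every $u\in U$ preserves exactly two.
\end{lem}

\begin{proof}
We work in $G_d$. The stabilizer $B$ of $Y_d$ is a proper subgroup containing $ab$, so $B\leq\langle ab\rangle\Phi(G_d)$ and $|B\cap U|=|B|/2$. Hence there are $|G_d|/2=2|U|$ pairs formed by an element of $U$ and a translate that it preserves. As the number of translates is even, each element preserves an even number of them. The result follows.
\end{proof}

\begin{lem}\label{cost}
Let $m=2^k\geq 4$, $P\equiv 2$ and $Q\equiv 0\pmod 4$. An element of type $(1,\mathrm{odd})$ has one return of type $(1,\mathrm{odd})$, and the other has even $\beta$ and valuation at least $2$. Every element with even $\alpha$ has order at most $(m/2)^n$ in $G_n$, and equality holds for type $(1,\mathrm{odd})$.
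\end{lem}

\begin{proof}
The first claim follows from \eqref{ret}. Since $\sigma$, $P$ and $Q$ are even, $s_r=0$ forces $s_{r-1}\geq 2$. So if $s_0\geq 1$, every path has cost at least $n$. Following the returns of type $(1,\mathrm{odd})$ gives cost $n$.
\end{proof}

\section{Quotients of non-exceptional GGS-groups of prime power degree}

Let $m=p^k$. As in the treatment of the prime $3$ in \cite{GU}, our basic construction takes $\{a,b\}$ as one generating pair and obtains the other by modifying its members.

\begin{lem}\label{noncentral}
If $p\mid\sigma$ and $n\geq 4$, then $\soc(ab)$ is not central in $G_n$.
\end{lem}

\begin{proof}
Otherwise its section $\soc(t_1)$ is central in $G_{n-1}$. Since $t_2\neq 1$ in $G_{n-2}$, we have $\soc(t_1)\leq\st(1)$, and all first-level sections of $\soc(t_1)$ coincide. The section at $0$ is $\soc(t_2)$ and the section at $1$ lies in $\langle a\rangle$. Hence $\soc(t_2)\not\leq\st(1)$. Therefore $i_2\neq 0$, and the returns of $t_2$ are trivial in $G_{n-3}$. The latter gives $\sigma=0$ by \eqref{ret}. But then $i_2=e_0=0$.
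\end{proof}

\begin{pro}\label{criterion}
Suppose that $k\geq 2$, $n\geq 3$, and $\soc(ab)$ is not central in $G_n$. Then $G_n$ is a Beauville group if one of the following holds:
\begin{enumerate}[\upshape(i)]
\item $p$ is odd;
\item $p=2$, $\sigma$ is even, $n\geq 4$, and $\soc(u)$ is not conjugate to $\soc(ab)$ for some $u\in U$.
\end{enumerate}
\end{pro}

\begin{proof}
By Lemma~\ref{centralizer}, $\soc(a)$ and $\soc(b)$ are not central either. Let $g\in\{a,b,ab\}$, and let $h$ be independent of $g$ modulo $\Phi(G_n)$. Every conjugate of $h$ generates $G_n$ together with $g$, and so does not centralize $\soc(g)$. Thus $\soc(h)$ is not conjugate to $\soc(g)$.

In case (i), take $x=ab^p$ and $y=b^{-1}a^p$. Then $x^m\neq 1$ in $G_n$ by \eqref{simple}, and $xy$ is independent of each of $a$, $b$ and $ab$. In case (ii), take $y=a^2b$ and $x=uy^{-1}$. If $x^m=1$ in $G_n$, replace $x,y$ by $xz,z^{-1}y$, where $z=0*[b,a,a]\in\gamma_3(G)$. This multiplies $\rho_0(x)$ by $[b,a,a]$, so now $x^m\neq 1$, and still $xy=u$.

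In both cases $x$ and $y$ generate $G_n$, and it only remains to compare $x$ with $a$ and $y$ with $b$. We have $\soc(x)\leq\st(1)$ and $\soc(a)\not\leq\st(1)$. Since $y\notin\st(1)$, Lemma~\ref{centralizer} shows that $\soc(y)$ is not conjugate to $\soc(b)$.
\end{proof}

For odd $p$ we can now decide every level.

\begin{thm}\label{odd}
Let $m=p^k$ with $p$ odd.
\begin{enumerate}[\upshape(i)]
\item Let $D=1+T+\dots+T^{m/p-1}$ and $L=e(T)DR$. Then $G_2$ is a Beauville group if and only if $\sigma=0$ and $|L:(T-1)L|>3$.
\item Let $p^rX$ be the subgroup generated by the sums $S_x(\sigma)$. Then $G_3$ is a Beauville group if and only if these sums are not all congruent modulo $p^{r+1}$.
\item For $n\geq 4$, the group $G_n$ is a Beauville group if and only if $p\mid\sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) If $\sigma\neq 0$, then $\soc(u)=Z_2$ for all $u\in U$ by \eqref{ret}, and Lemma~\ref{obstruction} applies. Let $\sigma=0$. By \eqref{labels}, $G_2=\langle a\rangle\ltimes e(T)R$, with $a$ acting as $T$. If $p\nmid\alpha(g)$, call $\beta(g)/\alpha(g)$ the slope of $g$. In this case $\langle g\rangle=\langle af\rangle$ in $G_2$, where $f=e(T)F$ and $F(1)$ is the slope. The element $af$ has order $m$, and $(af)^{m/p}=a^{m/p}\cdot fD$ has conjugacy class $a^{m/p}\cdot(fD+(T-1)L)$. The group $L/(T-1)L$ is cyclic, generated by $e(T)D$. So two such elements have conjugate socles exactly when their slopes agree modulo $\lambda=|L:(T-1)L|$.

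Among $x$, $y$ and $xy$, for any generating pair, there are two slopes that differ modulo $p$. Hence there is no Beauville structure if $\lambda\leq 3$. If $\lambda\geq 5$, we use the pairs $\{a^{-2},ab\}$ and $\{ab^2,b\}$ of \cite{GU}. The slopes are $0,1,-1$ for the first and $2,3$ for the second, and $\soc(b)$ is the only one of the six socles in $\st(1)$.

(ii) Note that $r<k$. Let $u\in U$ and $t=\rho_0(u)$, so that $\alpha(t)X=\sigma X$. In the local ring $X[X/\sigma X]$, put $S=\sum S_x(\sigma)T^x$ and $f=\sum\beta(\rho_x(t))T^x$. Then $f$ is a unit. By \eqref{ret}, the socle of $t$ in $G_2$ is generated by the element of $\st(1)$ whose sections are the powers of $a$ given by the coefficients of $p^{k-r-1}Sf$.

If the sums are all congruent, this socle is $Z_2$. The first-level sections of a generator of $\soc(u)\leq G_3$ are conjugate, hence equal, and so $\soc(u)=Z_3$. Now Lemma~\ref{obstruction} applies. Otherwise $\soc(t_1)$, for which $f=1$, does not commute with $a$. Then $\soc(ab)$ is not central in $G_3$, and for $k\geq 2$ we apply Proposition~\ref{criterion}. For $k=1$ the condition says that $\sigma=0$, that is, that $G$ is periodic, and \cite[Theorem A]{GU} applies.

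(iii) Sufficiency follows from Lemma~\ref{noncentral} and Proposition~\ref{criterion}, or from \cite[Theorem A]{GU} if $k=1$. Necessity is case (E1) of Theorem B, proved in Section~\ref{sec:exceptional}.
\end{proof}

For example, if $m=9$ and $\mathbf e=(1,1,1,0,0,0,0,0)$, then $G_n$ is a Beauville group exactly when $n\geq 4$.

We turn to $p=2$, where we have to produce the element $u$ required in Proposition~\ref{criterion}.

\begin{thm}\label{two}
Let $G$ be non-exceptional and $m=2^k$. Then $G_n$ is a Beauville group for every even $n\geq 8$.
\end{thm}

\begin{proof}
Here $\sigma$ is even and $k\geq 2$. By Lemma~\ref{noncentral} and Proposition~\ref{criterion}, it suffices to reach a contradiction from the assumption that all elements of $U$ have conjugate socles in $G_n$. Put $N=n-2$, $S_x=S_x(\sigma)$ and $s=\val(S_0)=\val(i_2)$.

\smallskip
\emph{Step 1. For $r\leq 4$ we have $\supp_r(ab)=Y_r$, and $\soc(t_r)\leq\st(5-r)$ in $G_{n-r}$. Moreover $i_1$, $i_2$ and $i_3$ are non-zero.}

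Choose $v$ in a longest $\langle ab\rangle$-orbit of level $5$. The returns at $v$ of $ab$ and of $(v*[b,a,a])ab$ cannot both be trivial in $G_3$. So one of these elements has its socle in $\st(5)$, and by our assumption $\soc(ab)\leq\st(5)$. Lemma~\ref{support} gives the first sentence. The second follows because $\soc(b)\not\leq\st(2)$.

In particular, for $r=2,3$ each $u\in U$ preserves the translate $\supp_r(u)$ of $Y_r$. By Lemma~\ref{count}, it preserves exactly two translates of $Y_r$.

\smallskip
\emph{Step 2. Let $t\in G$, with $j=\beta(t)$ odd and $\alpha(t)=j\sigma$. Exactly one of the returns of $t$ has the largest order in $G_N$, and its socle is conjugate to $\soc(t_2)$.}

Since $[b^j,a]$ generates $G'/\gamma_3(G)$, the element $t$ is conjugate to $ca^{j\sigma}b^j$ for some $c\in\gamma_3(G)$. This is the return of $(0*c)ab^j\in U$. Hence $\soc(t)$ is conjugate to $\soc(t_1)$ in $G_{n-1}$, and the claim follows from $\supp_1(t_1)=\sigma X$. We denote the position of the largest return by $\delta(t)\in X/\sigma X$.

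\smallskip
Let $f=\sum f_xT^x$ have its exponents in distinct cosets of $\sigma X$, with $f(1)$ odd. Put $\tau(f)=a^{\sigma f(1)}\prod_xb_x^{f_x}$, the product taken in any order. The return of $\tau(f)$ at $x\in X/\sigma X$ is conjugate to $a^{\alpha_x}b^{f_x}$, where $\alpha_x=\sum_yS_{x-y}f_y$.

\smallskip
\emph{Step 3. The coset $\delta(\tau(f))$ is the only $x$ with $f_x$ odd and $\val(\alpha_x)=s$. Moreover $\val(S_x)\geq s$ for all $x$.}

For $x=\delta(\tau(f))$, compare the sizes of $\supp_1$ and $\supp_2$ for $a^{\alpha_x}b^{f_x}$ and $t_2$. Lemma~\ref{support} gives $o(\alpha_x)=o(i_2)$ and then $o(f_xi_3)=o(i_3)$. As $i_3\neq 0$, it follows that $f_x$ is odd. By the same lemma, all returns with these two properties have the same order, which proves uniqueness. If $\val(S_x)<s$, there is an even $j$ with $S_0+jS_x=0$. Then $f=1+jT^{-x}$ has no coset with the two properties, a contradiction.

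\smallskip
\emph{Step 4. The case $\sigma\equiv 2\pmod 4$.}

Now $S_0=P$ and $S_1=Q$. Since (E2) fails, $P$ and $Q$ are even, so $\nu\geq 2$. Step 3 gives $P\equiv 2$ and $Q\equiv 0\pmod 4$, and Lemma~\ref{cost} applies. Since (E3) fails, either $\nu=2$ or $\nu$ is odd.

Suppose that $\nu=2$. There is either an odd $l$ with $e_l$ odd, or an even $l$ with $e_l+e_{-l}$ odd. Indeed, otherwise $\bar e$ is a sum of binomials $T^l+T^{m-l}$ with $l$ even (recall that $\sigma$ is even), and each of them is divisible by $(T+1)^4$. Choose an even $j$ with $Q+jP=4$, and let
\[
t=\tau(1+jT)\,[b_1,b_{1-l}],\qquad y=\rho_1(t).
\]
The commutator has sections $[b,a^{e_l}]$ at $1$ and $[a^{e_{-l}},b]$ at $1-l$, and trivial sections elsewhere. The return of $\tau(1+jT)$ at $1$ is conjugate to $a^4b^j$, and so has $\kappa=0$. Since $\kappa([b,a^i])\equiv i$, the choice of $l$ gives $\kappa(y)=1$.

Also $y$ has type $(2,\mathrm{even})$. So the values of $\beta$ on the four returns of $y$ give a unit multiple of $T+1$ in $\F_2[T]/(T^4-1)$. By \eqref{ret}, the values of $\alpha$ give $(T+1)^3=1+T+T^2+T^3$. Thus some return of $y$ lies in $U$, and $y$ has a path with valuations $2,0,1,1,\dots$. By Lemma~\ref{cost}, both returns of $t$ have order $(m/2)^N$ in $G_N$, contrary to Step 2.

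Suppose that $\nu$ is odd. If $e_l\equiv e_{-l}\pmod 2$ for all $l$, then $\bar e$ is a polynomial in $T+T^{-1}=T^{-1}(T+1)^2$, and $\nu$ is even. So Proposition~\ref{branch}(ii) applies. Choose $c\in G'$ such that $\bar F_c$ has multiplicity $1$ and $\bar e\bar F_c=T(T+1)^{\nu+1}$. Then $\kappa(c)=1$, and $\alpha(c|_x)$ is even for all even $x$. Since $i_1X=i_2X=2X$, the element $u=(0*c)ab$ preserves both $Y_3$ and $Y_3+1$. As $\kappa(ct_1)=1$, Lemma~\ref{cost} shows that $01\in\supp_2(u)$. Hence $\supp_3(u)$ is a translate of $Y_3$ different from $Y_3$ and $Y_3+1$.

In the same way, $u'=(00*[b,a])ab$ acts on level $3$ as $ab$ does, and $001\in\supp_3(u')$. So $Y_3+1=\supp_3(u')$ is a translate of $Y_3$. Thus $u$ preserves three translates of $Y_3$, contrary to Step 1.

\smallskip
\emph{Step 5. The case $4\mid\sigma$.}

The $\langle ab\rangle$-orbits on level $2$ are the sets $Y_2+\mu$, $\mu\in X/\sigma X$. Those $\mu$ for which $Y_2+\mu$ is a translate of $Y_2$ form a subgroup $\Lambda$, and $|\Lambda|=2$ by Step 1. If $f\equiv 1\pmod{(T-1)^2}$, then $\tau(f)=ct_1$ with $c\in\gamma_3(G)$, and
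\[
\supp_2((0*c)ab)=Y_2+\delta(\tau(f)).
\]
So $\delta(\tau(f))\in\Lambda$. For $f=2T-T^2$, Step 3 gives $2\in\Lambda$, and therefore $\val(\sigma)=2$. For $f=T^{-1}-1+T$ we now get $\delta(\tau(f))=0$. By Step 3,
\[
\val(S_1-S_0+S_3)=s<\val(S_2-S_1+S_0).
\]
Hence $2^{-s}(S_0,S_1,S_2,S_3)$ is $(1,1,0,1)$ or $(1,0,1,0)$ modulo $2$.

In the first case $s=2$ and $i_3=i_2$. The element $c=b_0^{-1}b_1^3b_2^{-3}b_3$ lies in $\gamma_3(G)$, since $F_c=(T-1)^3$. The returns of $(1*c)t_1$ are $t_2$, $ca^{S_1}$, $a^{S_2}$ and $a^{S_3}$. By \eqref{ret}, each of the four returns of $ca^{S_1}$ is conjugate to some $a^ib^j$ of type $(2,\mathrm{odd})$, and so has the order of $t_3$ in $G_{N-1}$. Hence $ca^{S_1}$ and $t_2$ have the same order in $G_N$. As $\delta(t_1)=0$, this order is the largest one, contrary to Step 2.

In the second case $s\leq 1$. We claim that $\val(i_3)=2$. If $s=0$ then $i_3=\sigma$. If $s=1$ then $i_3=P$, and $4$ divides $P$ and $Q$. Suppose that $\val(P)>2$, so that $\val(Q)=2$. Choose an even $j$ with $(1-j)P+jQ=0$, and let $y=a^{i_2}b_0^{1-j}b_1^j$. As in Step 2, $y$ is conjugate to $ct_2$ with $c\in\gamma_3(G)$. The returns of $(0*c)t_1$ other than $ct_2$ are powers of $a$, so $\soc(y)$ is conjugate to $\soc(t_2)$ by Step 2. Therefore one return of $y$ has socle conjugate to $\soc(t_3)\leq\st(2)$. These returns are conjugate to $b^{1-j}$ and to $a^ib^j$ with $\val(i)=2$. The socle of the first is not in $\st(2)$, and for the second Lemma~\ref{support} would give $o(i)=o(P)$. This proves the claim.

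Thus the valuations of $t_1,t_2,t_3,\dots$ are $2,s,2,s,\dots$. By \eqref{simple}, the path to $0^N$ is a cheapest path for $t_2$, because $\val(S_x)\geq s$ for all $x$, and $\val(Q)\geq 2$ if $s=1$. Since $N$ is even, this path has the same cost $N(s+2)/2$ for $t_1$ as for $t_2$. So in $G_N$ the order of $t_1$ is at least that of $t_2$. Finally, choose an odd $j$ with $S_1+jS_0+S_2=4$, and let $f=T^{-1}+1+jT$. Then $\val(\alpha_0)=s$, so $\delta(\tau(f))=0$, and the return at $0$ has the order of $t_2$. But $\alpha_1=4$, so the return at $1$ has the order of $t_1$. This contradicts Step 2.
\end{proof}

\begin{rmk}\label{parity}
The parity of $n$ was used only in the last paragraph. So Theorem~\ref{two} holds for all $n\geq 8$ unless $8\mid m$, $\sigma\equiv 4\pmod 8$ and $ab$ has infinite order.
\end{rmk}

\section{Quotients of GGS-groups whose degree is not a prime power}

In this section $m$ is not a prime power. Now $G_n$ need not be nilpotent, and generation cannot be checked in the abelianization. We will modify $a$ deep inside one subtree, in such a way that it still generates $G$ together with $b$. To find the modification we start, as in \cite{FZ,DFG}, from the commutators $[b_0,b_{-l}]$ with $l\neq 0$. Their first-level sections are trivial outside $\{0,-l\}$, and the section at $0$ is $[b,a^{e_l}]$.

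For $M\trianglelefteq G$ put $\varphi(M)=\{g|_0\mid g\in M\cap\st_G(1)\}$. This is a normal subgroup of $G$ containing all first-level sections of elements of $M\cap\st_G(1)$, and $\varphi([M_1,M_2])\geq[\varphi(M_1),\varphi(M_2)]$. Let $H=\varphi(G')$.

\begin{lem}\label{thick}
Let $M\trianglelefteq G$, and suppose that some $g\in G$ with $2\alpha(g)\neq 0$ is central modulo $M$. Then $\varphi(M)\geq G'$, and $\varphi^j(M)\geq H\geq G'$ for all $j\geq 2$.
\end{lem}

\begin{proof}
Put $s=\alpha(g)$. For $y\in\st_G(1)$ we have $[y,g]\in M$, so $y|_x$ and $y|_{x+s}$ are conjugate modulo $\varphi(M)$. Take $y=[b_0,b_{-l}]$. One of the three distinct vertices $0,s,2s$ lies outside $\{0,-l\}$, so $[b,a^{e_l}]\in\varphi(M)$. This holds for all $l$, and hence $\varphi(M)\geq G'$. The case $M=G'$, $g=a$ gives $H\geq G'$, and the rest follows by iteration.
\end{proof}

\begin{lem}\label{rigid}
There is $d\in G$ such that $v*d\in G$ for every vertex $v$ of level $3$, and the order of $d$ in $G_5$ is divisible by every prime divisor of $m$.
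\end{lem}

Before the proof we record a consequence of \eqref{labels}. Let $q$ be a prime divisor of $m$.
\begin{equation}\label{visible}
\parbox{0.82\textwidth}{If $e(T)R$ contains $\theta\sum_xT^x$ with $o(\theta)=q$, then every $g\in G$ with $q\nmid\beta(g)$ has order divisible by $q$ in $G_2$.}
\end{equation}
Indeed, $w\in\st_G(2)$ implies $e(T)F_w=0$, and so $\theta\beta(w)=0$. Thus $\beta$ modulo $q$ factors through $G_2$.

\begin{proof}[Proof of Lemma~\ref{rigid}]
The values of $\alpha$ on the sections of $[b,a]$ are the differences $e_{x-1}-e_x$, which generate $X$. So there is $h\in H$ with $\alpha(h)=1$. Let
\[
y=[b,a,h,h,h,h,h,h],\qquad\text{so that}\quad F_y=(T-1)^7.
\]
We first show that every prime $q\mid m$ divides the order of $y$ in $G_3$. This is clear from \eqref{labels} if $e(T)(T-1)^7\not\equiv 0\pmod q$. Otherwise, the last of the products $e(T)(T-1)^j$ that is non-zero modulo $q$ is a multiple of $\sum_xT^x$ modulo $q$, so \eqref{visible} applies. As $m$ is not a power of $q$, we have $(T-1)^7\not\equiv 0\pmod q$ in $R$. Hence some first-level section of $y$ has order divisible by $q$ in $G_2$.

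Let $K_i=\{d\in G\mid 0^i*d\in G\}$. This is a normal subgroup, and by transitivity $0^i$ may be replaced by any vertex of level $i$. It suffices to prove that $y\in\varphi^2(K_3)$. Since $m>2$, there is at least one $l$ with $2e_l\neq 0$.

Suppose first that there are two such indices $l_1$ and $l_2$. Let $M_r$ be the normal closure of $[b,a^{e_{l_r}}]$. Every element of $M_r$ is the section at $0$ of an element of $\st_G(1)$ with trivial sections outside $\{0,-l_r\}$. Taking commutators of $K_i\cap\st_G(1)$ with these elements, first for $r=1$ and then for $r=2$, we get
\[
K_{i+1}\geq[\varphi(K_i),M_1,M_2].
\]
By Lemma~\ref{thick} and induction on $i$, we have $\varphi^j(K_i)\geq\gamma_{2i+1}(H)$ for all $j\geq 2$. In particular $y\in\gamma_7(H)\leq\varphi^2(K_3)$.

Suppose now that $l$ is unique, and put $s=e_l$. The only non-trivial first-level sections of $b^2$ are $b^2$ at $0$ and $a^{2s}$ at $l$. If $p$ is an odd prime divisor of $m$, then $e(T)\equiv sT^l\not\equiv 0\pmod p$. We have
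\[
[b^2,b_{-l}]=0*[b^2,a^s]\quad\text{if }2l\neq 0,\qquad
[b_l^2,(b_l^2)^b]=0*[a^{2s},(a^{2s})^b]\quad\text{if }2l=0.
\]
In the second formula, the section $[b^2,(b^2)^{a^s}]$ at $l$ is trivial because $\{0,l\}$ and $\{s,s+l\}$ are disjoint. So $K_1$ contains an element $z\in\st_G(1)$ with $F_z=2(T^s-1)$ or $F_z=(1-T^{2s})^2$. In both cases $e(T)F_z\not\equiv 0\pmod p$. Thus $\varphi(K_1)$ contains an element with $2\alpha\neq 0$. Lemma~\ref{thick} gives $\varphi^2(K_1)\geq G'$, and $\varphi^j(K_1)\geq H$ for $j\geq 3$.

If $d\in K_i$ and $g\in K_1$ fixes $0^i$, then $0^i*[d,g|_{0^i}]=[0^i*d,g]\in K_1$. Hence $K_{i+1}\geq[K_i,\varphi^i(K_1)]$, and
\[
\varphi^2(K_3)\geq[\varphi^2(K_1),\varphi^3(K_1),\varphi^4(K_1)]\geq[G',H,H]\ni y.\qedhere
\]
\end{proof}

\begin{pro}\label{generator}
There is $x\in G$ with $\alpha(x)=1$ and $G=\langle x,b\rangle$, such that the orders of $x^m$ and $(xb)^m$ in $G_8$ are divisible by every prime divisor of $m$.
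\end{pro}

\begin{proof}
With $d$ as in Lemma~\ref{rigid}, put
\[
d'=0*d,\qquad c=\prod_{v\in X}v*d',\qquad w=(-1)*c\in G,\qquad x=wa.
\]
Since $c$ commutes with $a$, the element $w$ commutes with $b_v$ for $v\neq -1$. So $b_v^x=b_{v+1}$ for $v=0,\dots,m-2$. Hence $\langle x,b\rangle$ contains $\st_G(1)$, and equals $G$.

We have $\rho_0(x)=c$, which proves the assertion on $x^m$. Next, $\rho_0(xb)=a^\sigma cb$; call this element $t$. Let $q\mid m$ be prime and $\ell=o(\sigma)$. We must show that $q$ divides the order of $t$ in $G_7$, which is clear if $q\mid\ell$. Otherwise $1\notin\sigma X$, and
\[
\rho_1(t)=\prod_{j=1}^{\ell}d'a^{e_{1+j\sigma}}.
\]
The first-level sections of this product are powers of $d$ whose exponents add up to $\ell$. The same is then true of its returns. One of these exponents is prime to $q$, so the corresponding return has order divisible by $q$ in $G_5$.
\end{proof}

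\begin{thm}\label{composite}
If $m$ is not a prime power, then $G_n$ is a Beauville group for every $n\geq 8$.
\end{thm}

\begin{proof}
Since $m$ has two prime divisors, there is $j$ such that neither $j$ nor $j+1$ is a unit of $X$. We show that $\{a,a^jb\}$ and $\{x,b\}$ form a Beauville structure, with $x$ as in Proposition~\ref{generator}. Suppose that $z\in\Sigma(a,a^jb)\cap\Sigma(x,b)$ has prime order $q$. We may assume that $z$ is a power of $a$, $a^jb$ or $a^{j+1}b$.

These three elements lie outside $\st(1)$, so by Lemma~\ref{centralizer}, $z$ is not conjugate to a power of $b$. Hence $z$ is conjugate to a power of $x$ or of $xb$, and $z\in\st(1)$ by Proposition~\ref{generator}. Since $z$ commutes with an element that is transitive on the first level, its first-level sections are conjugate in $G_{n-1}$. In particular they all have order $q$.

As $\langle a\rangle\cap\st(1)=1$, we have $z=(a^ib)^{r\cdot o(i)}$ for some $r$, with $i\in\{j,j+1\}$. By \eqref{simple}, $z|_0=t^r$, where $t=a^{S_0(i)}b$, and $z|_v=a^{rS_v(i)}$ for $v\notin iX$. Since $iX\neq X$, all the $rS_v(i)$ are equal to one element $\theta$ of order $q$. So
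\[
r\,e(T)\sum_{v\in iX}T^v=\theta\sum_{v\in X}T^v.
\]
By \eqref{visible}, $\rho_0(t)$ has order divisible by $q$ in $G_{n-2}$. Therefore the subgroup of order $q$ of $\langle t\rangle\leq G_{n-1}$ lies in $\st(1)$. This contradicts $\alpha(t^r)=\theta\neq 0$.
\end{proof}

Theorems~\ref{odd}, \ref{two} and \ref{composite} together give Theorem A.

\section{Quotients of exceptional GGS-groups}\label{sec:exceptional}

We prove Theorems B and C by means of Lemma~\ref{obstruction}. In case (E1) the socles of the elements of $U$ coincide, as in \cite[Section 4]{GU}. In the other cases they are only conjugate, and we obtain the conjugacy by counting.

Let $m=2^k\geq 4$ and $u\in U$. Define $Y_r(u)$ as the set of vertices $v$ of level $r$ such that, for all $j\leq r$, the return of $u$ at the ancestor of $v$ on level $j$ has the type of $t_j$. Then $Y_r(ab)=Y_r$ and $Y_r(u^g)=Y_r(u)^g$. Let $W_r$ be the $\langle t_r\rangle$-orbit of $00$. If $u$ preserves $Y_d$, then $\rho_{0^r}(u)$ preserves $W_r$ for all $r\leq d-2$.

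\begin{lem}\label{translate}
Let $d\geq 2$ and $\val(i_{d-1})=1$. Assume the following:
\begin{enumerate}[\upshape(i)]
\item $Y_{d-1}(u)$ is a single $\langle u\rangle$-orbit for every $u\in U$;
\item if $u\in U$ preserves $Y_d$, then $0^{d-1}\in Y_{d-1}(u)$.
\end{enumerate}
Then $Y_{d-1}(u)$ is a translate of $Y_{d-1}$ for every $u\in U$.
\end{lem}

\begin{proof}
If $u$ preserves $Y_d$, then $Y_{d-1}(u)\subseteq Y_{d-1}$. Equality holds because the types determine the length of the orbit. Hence, if $u$ preserves $Y_d^g$, then $Y_{d-1}^g=Y_{d-1}(u)$, and $Y_d^g$ is one of the two $\langle u\rangle$-orbits immediately below $Y_{d-1}(u)$. So each $u\in U$ preserves at most two translates of $Y_d$. By Lemma~\ref{count} it preserves exactly two, and the result follows.
\end{proof}

\begin{rmk}\label{determined}
Suppose that $s_{n-1}<k$ on all cheapest paths for $u$. Then the generator of $\soc(u)\leq G_n$ adds $m/2$ to the last letter of the vertices immediately below $\supp_{n-1}(u)$, and fixes all other vertices. So two such elements have conjugate socles if their sets $\supp_{n-1}$ are translates of each other.
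\end{rmk}

\begin{proof}[Proof of Theorem B]
Since $G_1$ is cyclic, we may assume that $n\geq 2$. We verify the hypothesis of Lemma~\ref{obstruction}.

(E1) By \eqref{ret}, the return of an element of $U$ lies in $U$. So every $u\in U$ is transitive on all levels. Then $\soc(u)$ lies in $\st(n-1)$ and commutes with an element that is transitive on level $n-1$. Hence $\soc(u)=Z_n$.

(E2) By \eqref{ret}, an element of type $(0,\mathrm{odd})$ has a return of type $(1,\mathrm{odd})$. An element of type $(1,\mathrm{odd})$ has returns of types $(0,\mathrm{odd})$ and $(0,\mathrm{even})$. An element of type $(0,\mathrm{even})$ has a return of valuation at least $2$. Let $d$ be the largest even integer with $d\leq n$. For $u\in U$ we always have $s_{2j}+s_{2j+1}\geq 1$. So the cheapest paths are those with valuations $0,1,0,1,\dots$, and these are the paths through $Y_{d-1}(u)$.

By Remark~\ref{determined}, it suffices to check the hypotheses of Lemma~\ref{translate}, and (i) is clear. For (ii), let $u$ preserve $Y_d$, and let $r$ be even with $2\leq r\leq d-2$. Suppose that $0^{r-1}\in Y_{r-1}(u)$. Then $y=\rho_{0^r}(u)$ has odd $\alpha$. Both $y$ and $t_r\in U$ preserve the proper subset $W_r$ of level $2$, so they do not generate $G_2$. Hence $y\in U$ and $0^{r+1}\in Y_{r+1}(u)$. Now (ii) follows by induction.

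(E3) Since $\nu\geq 4$, all sums $S_x(4)$ are even. So $s_r=0$ forces $s_{r-1}\geq 3$ for $r\geq 1$. Hence the cheapest paths for $u\in U$ are those with $s_1=\dots=s_{n-1}=1$, and Lemma~\ref{cost} gives $\supp_{n-1}(u)=Y_{n-1}(u)$. We apply Lemma~\ref{translate} with $d=n$, where (i) again follows from Lemma~\ref{cost}.

For (ii), let $u$ preserve $Y_n$, and suppose that $y=\rho_{0^r}(u)$ has type $(1,\mathrm{odd})$, with $1\leq r\leq n-2$. Write $y=wt_r^j$ with $j$ odd and $w\in\st_G(1)$. Then $\beta(w)$ is even. Since $w$ preserves $W_r$, the value $\alpha(w|_x)$ is even for all even $x$. So $\bar e\bar F_w$ is $T$ times a polynomial in $T^2$, and is either zero or of even multiplicity. As $\nu+1$ is odd and less than $m$, the multiplicity of $\bar F_w$ is not $1$. Thus $(T+1)^2$ divides $\bar F_w$, and $\kappa(y)=\kappa(w)=0$. Hence $\rho_0(y)$ has type $(1,\mathrm{odd})$, and (ii) follows by induction.
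\end{proof}

The same method applies to the odd levels of one non-exceptional group.

\begin{proof}[Proof of Theorem C]
We have $\sigma=P=12$ and $Q=0$, so $G$ is not exceptional, and Theorem~\ref{two} covers even $n\geq 8$. As $G_1$ is cyclic, let $n\geq 3$ be odd. The sums $S_x(4)$ are $10,0,2,0$, and so $i_1,i_2,\dots$ are $12,10,12,10,\dots$. From \eqref{ret} we obtain the following rules.
\begin{enumerate}[(a)]
\item If $g$ has valuation $0$ or $1$, then $\alpha(\rho_x(g))=12\beta(\rho_x(g))$.
\item If $g$ has type $(2,\mathrm{odd})$, then exactly two of its returns have valuation $1$. They lie at the two cosets $x,x+2$ for which $\beta(\rho_x(g))+\beta(\rho_{x+2}(g))$ is odd, so their types are $(1,\mathrm{odd})$ and $(1,\mathrm{even})$.
\item If $\alpha(g)\neq 0$, then all returns of $g$ have even $\alpha$.
\end{enumerate}

If $g$ is given by a word in $a$ and $b$, then $\kappa(g)$ is the sum, over the letters $b$, of the exponent sum of $a$ to the left of that letter. Write $w\in\st_G(1)$ as a product of letters $b_v$, and let $n_c$ be the number of letters with $v\equiv c\pmod 8$. As $e_x$ is odd exactly when $x\equiv 4\pmod 8$, we get
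\begin{equation}\label{quadratic}
\alpha(w|_x)\equiv n_{x+4},\qquad \sum_{x\in c+4X}\kappa(w|_x)\equiv n_cn_{c+4}\pmod 2.
\end{equation}
Let $g=wa^i$ with $\val(i)=2$, so that $\rho_c(g)=w|_c\,w|_{c+i}\cdots w|_{c+15i}$. If $\beta(\rho_c(g))$ is even, then $n_c$ and $n_{c+4}$ have a common parity $\varepsilon$, and
\[
\kappa(\rho_c(g))\equiv n_cn_{c+4}+\sum_j j\varepsilon\,\beta(w|_{c+ji})\equiv\varepsilon^2+\varepsilon n_{c+4}\equiv 0.
\]
Together with (a), this gives one more rule.
\begin{enumerate}
\item[(d)] Both returns of the element of type $(1,\mathrm{even})$ in (b) have valuation at least $3$.
\end{enumerate}

Let $u\in U$. On any path $s_0=0$ and $s_1=2$. Consider the pairs $(s_1,s_2),\dots,(s_{n-2},s_{n-1})$. By (a) and (c), a pair has sum at least $3$ unless it begins with $0$. In that case its sum is at least $2$, and the preceding pair ends with $6$. So the cheapest paths are those on which every pair has sum $3$. By (a)--(d), on these paths the types alternate between $(2,\mathrm{odd})$ and $(1,\mathrm{odd})$, except that the last type may be $(1,\mathrm{even})$. Thus
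\[
\supp_{n-1}(u)=Y_{n-1}(u)\cup(Y_{n-1}(u)+2).
\]
By Remark~\ref{determined} and Lemma~\ref{obstruction}, it suffices to check the hypotheses of Lemma~\ref{translate} for $d=n$. Condition (i) follows from (a) and (b).

For (ii), let $u$ preserve $Y_n$. Let $r\leq n-3$ be even, and suppose that $y=\rho_{0^r}(u)$ has the type of $t_r$. Put $i=i_r\in\{1,10\}$, and write $y=wt_r^j$ with $j$ odd and $w\in\st_G(1)$. Since $w$ preserves $W_r$, we have $4\mid\alpha(w|_x)$ for $x\in iX$. As $e(T)$ involves only even powers of $T$, the polynomial $F=\sum_{x\in iX}\beta(w|_x)T^x$ satisfies $e(T)F\equiv 0\pmod 4$. Multiplying by $T^8-1$ gives
\[
2(T^2+T^8)(T^8-1)F\equiv 0\pmod 4.
\]
Hence $(T+1)^{10}\bar F=0$, and the coefficients of $\bar F$ have period $16$. In particular, $n_c$ is even for $c\in iX$.

Now $y'=\rho_0(y)$ is a product of the elements $h_l\,w|_{li}\,h_l^{-1}$, one for each $li\in iX$, followed by $t_{r+1}^j$. Here $h_l=t_r^l|_0$. The parity of $\alpha(h_l)=e_i+e_{2i}+\dots+e_{li}$ depends only on $li$ modulo $16$. By \eqref{quadratic} and the periodicity of $\bar F$,
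\[
\kappa(y')\equiv\sum_{x\in iX}\kappa(w|_x)+\sum_{li\in iX}\alpha(h_l)\beta(w|_{li})\equiv 0.
\]
Also $\beta(y')=F(1)+j$ is odd, so $y'$ has type $(2,\mathrm{odd})$.

Finally, write $y'=w't_{r+1}^{j'}$ with $j'$ odd and $w'\in\st_G(1)$. Since $w'$ preserves $W_{r+1}$, both $\alpha(w'|_0)$ and $\alpha(w'|_4)$ are even. By \eqref{quadratic}, the numbers $n_0$ and $n_4$ for $w'$ are even, so $\beta(\rho_0(y'))$ is odd. As $\kappa(y')=0$, rule (b) shows that $\rho_0(y')$ has type $(1,\mathrm{odd})$, which is the type of $t_{r+2}$. Condition (ii) follows by induction on $r$.
\end{proof}

\end{document}
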